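# Sorting with O(n log n) independent, identically distributed comparators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a probability distribution on pairs of positions in an array of length $n$ such that $O(n\log n)$ independent compare-exchanges drawn from it sort any given input with high probability. This matches the information-theoretic lower bound. It improves the bound $O(n\log^2 n)$ achieved by Olesker-Taylor's harmonic sorter, and disproves his conjecture that every distribution needs $\Omega(n\log^2 n)$ comparisons.

## 1. Introduction

A *comparator* $(i,j)$, with $i<j$, puts the entries in positions $i$ and $j$ of an array in increasing order. Fix a distribution $Q$ on comparators and apply independent samples from it. Let $T_Q(\pi)$ be the number of samples needed to sort the input $\pi$. Such a sorter has no memory and no clock, and its choices do not depend on the data. How fast can it be?

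**Previous results.** The uniform distribution on adjacent pairs takes $\Theta(n^2)$ steps [GSS], and the uniform distribution on all pairs takes $\Theta(n^2\log n)$ steps (see [OT]). Olesker-Taylor [OT] proved that the harmonic distribution $Q(i,j)\propto 1/(j-i)$ takes $\Theta(n\log^2 n)$ steps. Irving [Ir] had suggested a similar distribution.

Olesker-Taylor asked whether any distribution does better, and named $n\log n$ as the natural target. He conjectured that the answer is no: every $Q$ should need $cn\log^2 n$ steps on some input, with probability tending to one.

Bierwirth, Doerr and Lengler [BDL] proved this conjecture when $Q(i,j)$ depends only on $j-i$, using the blind-search bound of [DRWW]. They also showed that such distance-unbiased rules need $\Omega(n\log^2 n/\log\log n)$ steps even if the distribution may change adaptively. They left the general question open.

Oblivious sorting with $O(n\log n)$ comparators is possible when they are applied in a designed order [AKS, Go]. For a constant-depth network applied repeatedly, the method of [KLOW] gives $O(\log^2 n)$ rounds, hence again $O(n\log^2 n)$ comparisons. To my knowledge, no distribution with sorting time $o(n\log^2 n)$ was known.

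**Theorem 1.** *There is an absolute constant $C$ such that, for every $n\ge2$, there is a distribution $Q_n$ on comparators satisfying*
$$\Pr\big[T_{Q_n}(\pi)>a\,Cn\log n\big]\le n^{-a}$$
*for every input $\pi$ and every integer $a\ge1$. In particular, $\mathbb E\,T_{Q_n}(\pi)=O(n\log n)$.*

A fixed sequence of $t$ comparators sorts at most $2^t$ permutations. So for every $Q$ some input has $\Pr[T_Q(\pi)\le t]\le 2^t/n!$. **The optimal sorting time in this model is therefore $\Theta(n\log n)$.**

**Outline.** It suffices to sort 0–1 inputs. We divide the array into $N=2^k\approx n^{1/100}$ long intervals, called *stores*, separated by short gaps. Comparisons run at total rate $O(n)$. We aim to confine the disorder to one store in time $O(k)$, and then recurse. There are three main ideas.

1. The gaps hold a small, fast network, the *exchanger*. In steady state it has a sharp *pivot*: it removes ones from the stores left of the pivot and inserts them into the stores right of it. It spends $O(k)$ comparisons per unit of capacity, so it can process a fraction $1/k$ of each store per unit time.
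2. The pivot sits where removal and insertion balance. This is the correct place if the removal rate is exactly proportional to the density of ones, and dually for zeros. Comparators are nonlinear, but a gadget of cost $O(k)$ achieves proportionality up to error $2^{-\Omega(k)}$.
3. One such exchanger would still need time $k^2$. We run $O(\log k)$ of them simultaneously, with increasing speeds and decreasing capacities. The fast ones are initially overloaded and may have wrong pivots. We show that they do almost no net harm until the slower ones have reduced the load.

Sections 3 and 4 carry this out in a deterministic model. Sections 5–7 transfer it to random comparators and remove the remaining errors.

## 2. Preliminaries

Throughout, $n$ is large, $L=\lceil\log_2 n\rceil$, and all implied constants are absolute.

A *graph* assigns nonnegative rates to pairs $i<j$, viewed as edges directed from $i$ to $j$. Graphs are added by adding rates. Degrees, in-degrees and out-degrees are sums of rates. Each edge *rings* at the times of an independent Poisson process of its rate, and then applies its comparator. The successive rings are i.i.d., with law proportional to the rates. A ring that changes the configuration is a *swap*.

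**Theorem 2.** *There is a graph on $[n]$ of total rate $O(n)$ that sorts any given 0–1 configuration within time $O(L)$, with probability at least $1-n^{-4}$.*

Theorem 1 follows. Comparators commute with thresholding, and a permutation is sorted once its $n-1$ threshold projections are sorted. In time $O(L)$ there are $O(nL)$ rings, except with probability $e^{-n}$. A union bound gives the case $a=1$, and restarting gives every $a$. For bounded $n$, use the uniform distribution.

From now on configurations are 0–1 valued. We use four elementary facts.

**Defects.** The *cut* $b$ separates the positions $\le b$ from those $>b$. Its *defect* is
$$\Delta(b)=\min\{\#\text{ones left of the cut},\ \#\text{zeros right of the cut}\}.$$
If there are $\theta$ zeros, the first term attains the minimum for $b\le\theta$, and the second for $b\ge\theta$. A swap across $b$ lowers $\Delta(b)$ by one, and no other ring changes it. Flipping one bit changes it by at most one.

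**Confinement.** A configuration is *confined* to an interval $I$ if it is 0 to the left of $I$ and 1 to the right of $I$. It then stays confined, and only edges with both ends in $I$ can swap.

**Contraction.** Applying the same comparator to two configurations does not increase their Hamming distance. So we may flip some bits during the analysis and follow the modified copy. Its distance from the true configuration never exceeds the total number of flips.

**Duality.** Reversing the order of positions and exchanging 0 with 1 preserves the dynamics. Every construction and statement has a dual.

We also use Poisson tail bounds and the following standard inequality. If a process has jumps of size at most 2, occurring at total rate at most $\Lambda$, then its compensated martingale $Z$ satisfies
$$\Pr[|Z_t|\ge x]\le 2\exp\big(-x^2/(16\Lambda t)\big)\qquad(0\le x\le 4\Lambda t).\tag{1}$$

## 3. The exchanger

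Let $N=2^k$ with $k$ large, and put $\eta=10^{-3}$ and $\varepsilon=N^{-10}$.

A *flow network* is a weighted directed graph whose vertices are *stores* $1,\dots,N$ and finitely many *bags*. A *state* gives each vertex $v$ a density $z_v\in[0,1]$. An edge $v\to w$ of weight $c$ has *activity* $z_v(1-z_w)$ and *flux* $c\,z_v(1-z_w)$. A state is *steady* if inflow equals outflow at every bag.

A steady state exists for any prescribed store densities. Indeed, adding a sufficiently small multiple of its net inflow to each bag's density maps the cube continuously to itself, and Brouwer's theorem applies. Duality here means reversing the edges and replacing $z$ by $1-z$. It preserves fluxes.

**Proposition 3.** *Let $0<\lambda\le1$ and $0<\rho\le 3/4$. Put $\mu=\lambda\rho$ and $f(u)=\lambda\min(u_+,\rho)$. There is a flow network, the* exchanger, *with the following properties.*

*It has $O(kN^{11})$ bags and total weight $O(N(\lambda+k\mu))$. The edges at each store have total weight $O(\lambda)$, and no edge joins two stores. Its vertices can be ordered so that the stores appear in their natural order and all edges point forward.*

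*In any steady state with store densities $u$, the net flux into store $x$ has the form*
$$G_x=D_x^*-D_x+W_{x-1}-W_x,$$
*where $D_x,D_x^*,W_x\ge0$, $W_0=W_N=0$ and $\sum_xG_x=0$. Moreover, there is a* pivot *$x_0\in[N]$ such that:*

- **(P1)** *For all $x$, $D_x\le(1+\eta)f(u_x)$ and $D_x^*\le(1+\eta)f(1-u_x)$. For $1\le x<N$, $W_x\le\eta\min\{f(u_x),f(1-u_{x+1})\}$.*
- **(P2)** *For $x<x_0$, $D_x\ge f(u_x)-O(\varepsilon)$ and $D_x^*=O(\varepsilon)$. If also $u_{x+1}\le0.9$, then $D_x\le\lambda u_x+O(\varepsilon)$.*
- **(P3)** *For $x>x_0$, $D_x^*\ge f(1-u_x)-O(\varepsilon)$ and $D_x=O(\varepsilon)$. If also $1-u_{x-1}\le0.9$, then $D_x^*\le\lambda(1-u_x)+O(\varepsilon)$.*

We prove this in the rest of the section. Put $\ell=20k$ and $R=10^6$, so that $(2/3)^\ell\le\varepsilon$. Weights and fluxes are given in units of $\mu$, except for $D_x,D_x^*,W_x,G_x$. A bag and its density share a name. The notation $v_0\overset{c}{\Longrightarrow}v_\ell$ means a path $v_0\to v_1\to\dots\to v_\ell$ whose edges all have weight $c$.

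### 3.1 Long paths

We repeatedly use the following observation.
$$\text{If } v\to w \text{ has activity } a<\tfrac14 \text{ and } w\le\tfrac12,\text{ then } v\le 2a<\tfrac12.\tag{2}$$

Let $\phi(a)=\frac12(1-\sqrt{1-4a})$, so that $\phi(a)(1-\phi(a))=a$. The next lemma concerns the familiar mean-field recursion for the asymmetric exclusion process [DDM].

**Lemma 4.** *Suppose $z_0,\dots,z_r\in[0,1]$, $r\ge\ell-1$, and $z_i(1-z_{i+1})=a\le1/20$ for all $i<r$. Then $z_0\ge\phi(a)-\varepsilon$. If $z_r\le1/2$, then also $z_0\le\phi(a)+\varepsilon$. Dually, $1-z_r\ge\phi(a)-\varepsilon$, and if $z_0\ge1/2$ then $1-z_r\le\phi(a)+\varepsilon$.*

*Proof.* The increasing map $T(z)=a/(1-z)$ sends $[0,\frac12]$ into itself, is $\frac15$-Lipschitz there, and fixes $\phi(a)$. We have $z_i\ge T(\min(z_{i+1},\frac12))$, with equality if $z_{i+1}\le\frac12$. Iterate. ∎

### 3.2 An overflow unit

For $c\in[0,2]$ put $\hat c=c/(1-\phi(c/40))^2$. The map $c\mapsto\hat c$ has derivative at least 1. The *unit with threshold $c$* joins store $x$ to an exit bag $g_0$ and to store $x+1$ by the edges
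$$x\xrightarrow{1/\rho}v_0\overset{R}{\Longrightarrow}v_\ell\xrightarrow{1+\eta/10}o_0\overset{R}{\Longrightarrow}o_\ell\xrightarrow{R}g_0,$$
$$o_i\xrightarrow{R}w_0\quad(0\le i\le\ell),\qquad w_0\overset{40}{\Longrightarrow}w_\ell\xrightarrow{\hat c}w_0'\overset{40}{\Longrightarrow}w_\ell'\xrightarrow{40}x+1.$$
For $x=N$ the last edge is omitted. The unit returns up to $c$ of its intake to the next store and passes the rest to $g_0$.

In a steady state, let $F$ be the flux taken from store $x$. Write $F=F_g+F_w$, where $F_g$ enters $g_0$ and $F_w$ enters store $x+1$. Put $t=u_x/\rho$. The edge weights give
$$F\le\min(t,\,1+\eta/10),\qquad F_w\le40(1-u_{x+1}).\tag{3}$$

Define
$$h(F)=R\,\phi(F/R)=\frac{F}{1-\phi(F/R)}.$$
On $[0,2]$ this function is smooth and strictly convex, with $h(0)=0$, $h'(0)=1$ and $h'(2)\le1+10^{-5}$.

**Lemma 5.**

1. *$F_g\ge(F-c)_+-O(\varepsilon)$. If $u_{x+1}\le0.9$, then also $F_g\le(F-c)_++O(\varepsilon)$.*
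2. *$h(F)\le t+O(\varepsilon)$. If $g_0\le1/2$, then also $h(F)\ge\min(t,1)-O(\varepsilon)$.*

*Proof.* (1) Apply Lemma 4 to the two paths of weight 40. It gives
$$F_w=\hat c\,w_\ell(1-w_0')\le\hat c\,\big(1-\phi(F_w/40)\big)^2+O(\varepsilon).\tag{4}$$
Hence $F_w\le c+O(\varepsilon)$, which proves the lower bound on $F_g$.

Now suppose $u_{x+1}\le0.9$, so that $w_\ell'\le1/2$. If $w_0\ge1/2$, Lemma 4 makes (4) an equality up to $O(\varepsilon)$, and $F_w=c+O(\varepsilon)$. If $w_0<1/2$, the flux from $o_i$ to $w_0$ is at least $Ro_i/2$, while its other outgoing flux is at most $Ro_i$. So each $o_i$ passes on at most $2/3$ of its inflow, and $F_g=O(\varepsilon)$. Either case gives the upper bound.

(2) We have $F=t(1-v_0)$ and $v_0\ge\phi(F/R)-\varepsilon$. This proves the first claim.

The second claim is clear if $F\ge1$, so suppose $F<1$ and $g_0\le1/2$. Applying (2) backwards from $g_0$ gives $o_0\le2/R$. Therefore
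$$v_\ell\le\frac1{(1+10^{-4})(1-2/R)}\le1-10^{-5},$$
and $v_{\ell-1}\le1/10$. Lemma 4 now gives $v_0=\phi(F/R)+O(\varepsilon)$, so $t=h(F)+O(\varepsilon)$. ∎

### 3.3 A linear drain

The intake is a concave function of the density. We undo this nonlinearity by combining units with different thresholds.

For $0\le i\le1/\varepsilon$ let $c_i=2i\varepsilon$. Put $\nu_0=1$ and $\nu_i=h'(c_i)-h'(c_{i-1})$ for $i\ge1$. Then $\sum_{i\ge1}\nu_i\le10^{-5}$. Comparing derivatives shows that
$$\sum_i\nu_i(F-c_i)_+=h(F)+O(\varepsilon)\qquad(0\le F\le2).\tag{5}$$

The *drain* of store $x$ has one unit for each threshold $c_i$, with all its weights multiplied by $\nu_i$. These units share the exit bag $g_0$ and otherwise have disjoint bags. Let $D_x$ be their total flux into $g_0$.

By (3), $D_x\le(1+\eta)f(u_x)$. The unit with threshold 0 returns nothing. So the total flux returned to store $x+1$ is at most
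$$10^{-5}\mu\min\{t,\,2,\,40(1-u_{x+1})\}\le\tfrac\eta2\min\{f(u_x),f(1-u_{x+1})\}.\tag{6}$$

The normalised intakes $F$ of the units may differ. Apply Lemma 5(2) to the smallest and the largest of them, and use Lemma 5(1) and (5). This gives
$$g_0\le\tfrac12\ \Rightarrow\ D_x\ge f(u_x)-O(\varepsilon),\qquad u_{x+1}\le0.9\ \Rightarrow\ D_x\le\lambda u_x+O(\varepsilon).\tag{7}$$

### 3.4 Filters and the tree

Give store $x$ two further bags $a_x,b_x$ and a *filter*
$$g_0\overset{R}{\Longrightarrow}g_\ell\xrightarrow{R}b_x,\qquad a_x\xrightarrow{R}g_i\quad(0\le i\le\ell).$$
Add a dual copy of the drain and the filter, on new bags. In this copy the edges are reversed, $a_x$ and $b_x$ exchange roles, and store $x-1$ replaces store $x+1$.

Let $D_x^*$ be the flux from the dual filter into the dual drain. Let $W_x$ be the sum of the flux returned to store $x+1$ by the drain of $x$ and the flux taken from store $x$ by the dual drain of $x+1$. Conservation gives the formula for $G_x$ and $\sum_xG_x=0$. The bounds of §3.3 and their duals give (P1).

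Finally, for each dyadic interval $K\subseteq[N]$ take bags $a_K,b_K$, where $a_{\{x\}}=a_x$ and $b_{\{x\}}=b_x$. Add a *shortcut* $a_K\to b_K$ of weight $4000|K|$. If $K$ has left and right halves $K'$ and $K''$, add three *links*
$$a_K\to a_{K'},\qquad b_{K'}\to a_{K''},\qquad b_{K''}\to b_K,$$
each of weight $20|K|$. The links and the singleton shortcuts form a directed path through all the tree bags. It visits $a_1,b_1,\dots,a_N,b_N$ in this order.

**Every edge of this path has activity at most $1/5$.** The only inflow to $a_K$ is a link of weight $40|K|$, and the root has none. So the shortcut of $K$ has activity at most $1/100$. Hence $a_K\le1/10$ or $b_K\ge9/10$.

If $|K|>1$, one of the three links of $K$ therefore has activity at most $1/10$. Each store contributes a net flux between $-2$ and $2$ to the tree and filters. By conservation, the fluxes on the three links differ by at most $2|K|$. So all three have activity at most $1/10+2/20=1/5$, as claimed.

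Let $x_0$ be the first $x$ with $b_x>1/2$, or $N$ if there is none. Then $b_x\le1/2$ for $x<x_0$. By (2), $a_x\ge1/2$ for $x>x_0$.

The bags $a_x,b_x$ and the two filters of $x$ form an acyclic network with total inflow at most $40+2$. So each of its edges carries flux at most 42. This has two consequences.

- If $b_x\le1/2$, then (2) gives $g_0\le1/2$, so the first implication in (7) applies.
- If $a_x\ge1/2$, the flux from $a_x$ into $g_i$ is at least half the flux from $g_{i-1}$ into $g_i$. The flux along the filter grows by a factor at least $3/2$ at each step. Hence $D_x\le42\mu(2/3)^\ell=O(\varepsilon)$.

These statements, (7) and their duals prove (P2) and (P3).

To order the vertices, put the following between stores $x$ and $x+1$, in this order: the drain of $x$, the filter of $x$, the tree path from $b_x$ to $a_{x+1}$, the dual filter of $x+1$, and the dual drain of $x+1$. Treat the two ends in the same way. All edges then point forward.

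Each drain has $O(k/\varepsilon)$ bags and actual weight $O(\lambda+k\mu)$. The filters and the tree have actual weight $O(Nk\mu)$. This proves Proposition 3. ∎

## 4. Running several exchangers together

Let $J=\lfloor\log_4k\rfloor$. For $0\le j\le J$, let exchanger $j$ have parameters
$$\lambda_j=\frac{4^j}{k},\qquad\rho_j=\frac34\,16^{-j},\qquad\mu_j=\frac3{4k}\,4^{-j},$$
and write $f_j$ for its function $f$. The exchangers share their stores and have disjoint bags. Note that
$$\sum_j\lambda_j\le\tfrac43,\qquad\sum_j\mu_j\le\tfrac1k,\qquad\lambda_J>\tfrac14,\qquad\rho_J\ge\mu_J\ge\tfrac34k^{-2}.$$
In particular, their total weight is $O(N)$.

Put $\tau=N^{-12}$, $\delta=N^{-8}$ and $\beta=k^{-3}$. For $u\in[0,1]^N$ and $0\le b\le N$, write
$$X_b=\sum_{x\le b}u_x,\qquad Y_b=\sum_{x>b}(1-u_x).$$

**Proposition 6.** *There is an integer constant $C_1$ such that the following holds for large $k$. Let $u^i\in[0,1]^N$, for $0\le i\le C_1k/\tau$, satisfy*
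$$u^{i+1}=u^i+\tau\Big(\sum_jG^{i,j}+\xi^i\Big),$$
*where $G^{i,j}$ is the net flux vector of a steady state of exchanger $j$ with store densities $u^i$. Assume that the noise satisfies:*

- **(N1)** *$|\xi_x^i|\le N^2$ for all $i,x$, and $\sum_{i,x}\tau(|\xi_x^i|-\beta)_+\le1$;*
- **(N2)** *$\sum_{x\le b}\xi_x^i\le\delta$ and $\sum_{x>b}\xi_x^i\ge-\delta$ for all $i,b$.*

*Then at the end, $\min(X_b,Y_b)\le N^{-6}$ for every $b$.*

*Proof.* Step $i$ takes place at time $i\tau$. We omit $i$, and a prime on a variable denotes its value after the step.

For each $j$ and $b$,
$$\sum_{x\le b}G_x^j=-\sum_{x>b}G_x^j\le-\min\Big\{\sum_{x\le b}f_j(u_x),\ \sum_{x>b}f_j(1-u_x)\Big\}+O(N\varepsilon).\tag{8}$$
This follows from (P2) if the pivot exceeds $b$, and from (P3) otherwise.

Choose $\theta\in\{0,\dots,N\}$ such that initially $|X_\theta-Y_\theta|\le1$. Write $X=X_\theta$ and $Y=Y_\theta$. By (N2), $X-Y$ changes by at most $\tau\delta$ per step. The *error density* of store $x$ is $d_x=u_x$ for $x\le\theta$, and $d_x=1-u_x$ for $x>\theta$.

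**Step 1: approximate ceilings.** We define numbers $p,q\ge0$ that approximately bound the error densities on the left and on the right. Initially $p=q=1$.

In a given step, exchanger $j$ *leans right* if its pivot exceeds $\theta$, and *leans left* otherwise. It is *overloaded* if it leans right and $p>\rho_j$, or leans left and $q>\rho_j$. Set
$$\dot p_j=-(1-2\eta)f_j(p),\qquad\dot q_j=-(1-2\eta)f_j(q),$$
with two exceptions:

- if it is overloaded and leans right, set $\dot q_j=(1+2\eta)f_j(1-q)$ instead;
- if it is overloaded and leans left, set $\dot p_j=(1+2\eta)f_j(1-p)$ instead.

Update by
$$p'=p+\tau\Big(\beta+\sum_j\dot p_j\Big),\qquad q'=q+\tau\Big(\beta+\sum_j\dot q_j\Big).$$
Define
$$A_-=\sum_{x\le\theta}\min(d_x,p),\qquad A_+=\sum_{x>\theta}\min(d_x,q),\qquad E=X-\min(A_-,A_+).$$
Thus $E$ measures the error lying above the ceilings. We claim that at time $t$,
$$E\le2+O(t/k).\tag{9}$$

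Let $S_-=\{x\le\theta:d_x'>p'\}$ and $S_+=\{x>\theta:d_x'>q'\}$. We first show, for each $j$, that
$$\sum_{x\in S_-}(G_x^j-\dot p_j)\le\lambda_j(A_--A_+)_++O(\mu_j),\tag{10}$$
$$\sum_{x\in S_+}(-G_x^j-\dot q_j)\le\lambda_j(A_+-A_-)_++O(\mu_j).\tag{11}$$

By duality, assume that the exchanger leans right, and drop the index $j$. In one step, $d_x$, $p$ and $q$ change by $O(\varepsilon)$. We may therefore argue as if $S_\pm$ were defined by the unprimed values. Since $f$ is 1-Lipschitz, this costs $O(N\varepsilon)$ in total. We absorb all errors of this size into $O(\mu)$.

For $x\in S_-$, (P2) gives $D_x^*-D_x\le-f(p)+O(\varepsilon)$. The $W$ terms between members of $S_-$ cancel. Each $W$ term entering $S_-$ from outside is at most $\eta f(p)$, by (P1). So the left side of (10) is at most $O(\mu)$.

If the exchanger is overloaded, then for $x\in S_+$, (P1) gives
$$-G_x\le D_x+W_x\le(1+2\eta)f(1-q)=\dot q.$$
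This proves (11) in that case.

Otherwise $p\le\rho$. Let $U=\{x>\theta\}\setminus S_+$. By (P2), the sum of $D_x^*-D_x$ over $x\le\theta$ is at most $-\lambda A_-+O(\mu)$. Each $W$ term leaving $S_+$ enters $U$, and so is at most $\eta f(q)$. Hence
$$-\sum_{x\in S_+}G_x=\sum_{x\notin S_+}G_x\le-\lambda A_-+\sum_{x\in U}D_x^*+\eta f(q)|S_+|+O(\mu).\tag{12}$$

We bound the sum over $U$. The stores $x_0$ and $\theta+1$ contribute $O(\mu)$. Any other $x\in U$ has $D_x^*\le\lambda d_x+O(\varepsilon)$ unless $d_{x-1}>0.9$, by (P2) and (P3). In that exceptional case, the excess of $D_x^*$ over $\lambda d_x$ is at most $\eta f(q)$, by (P1). Charge this excess to $x-1$. If $x-1\in U$, the charge is absorbed, because
$$D_{x-1}^*\le(1+\eta)\mu\le\lambda d_{x-1}-\eta\mu.$$
Otherwise $x-1\in S_+$. Thus
$$\sum_{x\in U}D_x^*\le\lambda\sum_{x\in U}d_x+\eta f(q)|S_+|+O(\mu).$$
Substitute this into (12) and use $-\dot q=(1-2\eta)f(q)$. The left side of (11) is at most
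$$-\lambda A_-+\lambda\sum_{x\in U}d_x+f(q)|S_+|+O(\mu)\le\lambda(A_+-A_-)+O(\mu).$$
This completes the proof of (10) and (11).

Now $X-A_-=\sum_{x\le\theta}(d_x-p)_+$. Its increase in one step is at most $\sum_{x\in S_-}[(d_x'-d_x)-(p'-p)]$. By (10), this is at most
$$\tfrac43\tau(A_--A_+)_++O(\tau/k)+\tau\sum_x(|\xi_x|-\beta)_+.$$
Also $X-A_-=E-(A_--A_+)_+$. Therefore
$$X'-A_-'\le E+O(\tau/k)+\tau\sum_x(|\xi_x|-\beta)_+.$$
The same bound holds for $X'-A_+'$, by (11) and the identity $X-A_+=(Y-A_+)+(X-Y)$. So it holds for $E'$. Initially $E\le1$, and summing with (N1) proves (9).

**Step 2: the ceilings fall in time $O(k)$.** Let $\psi(0)=0$. Let its derivative $\psi'$ equal 1 on $[0,\frac12]$, equal 2 on $[\frac34,\infty)$, and be linear in between. Put
$$\Psi=\psi(p)+\psi(q),\qquad\omega=\max(p,q),\qquad\Gamma_j=\psi'(p)\dot p_j+\psi'(q)\dot q_j.$$
Initially $\Psi\le4$. In one step $\Psi$ increases by at most $\tau(\sum_j\Gamma_j+4\beta+O(\tau))$.

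If exchanger $j$ is not overloaded, then $\Gamma_j\le-(1-2\eta)f_j(\omega)$. If it is overloaded, then $\Gamma_j\le(1+6\eta)\mu_j$. When $\omega\le1/2$, this improves to $\Gamma_j\le4\eta\mu_j$: one ceiling falls almost as fast as the other rises.

Suppose $\omega>1/2$. If exchanger 0 is overloaded, say leaning right, then $\psi'(p)=2$ and $\psi'(q)f_0(1-q)\le\lambda_0$. So
$$\Gamma_0\le-\tfrac32(1-2\eta)\lambda_0+(1+2\eta)\lambda_0=-(\tfrac12-5\eta)/k.$$
This bound also holds if it is not overloaded. Since $\sum_{j\ge1}\mu_j\le1/(4k)$, we get $\sum_j\Gamma_j\le-0.24/k$.

Suppose instead that $\omega\le1/2$ and $\Psi\ge\rho_J/2$. Let $i\le J$ be the largest index with $\rho_i\ge\omega$. Then $\omega\ge\rho_i/16$, and no exchanger $j\le i$ is overloaded. Hence
$$\sum_j\Gamma_j\le-(1-2\eta)\frac{\mu_i}{16}+\frac43\eta\mu_i\le-0.06\,\mu_i,$$
where $\mu_i=k^{-1}\sqrt{3\rho_i/4}\ge k^{-1}\sqrt{3\Psi/8}$.

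Since $\beta=o(\sqrt{\rho_J}/k)$, both cases show that $\Psi$ falls by at least $\tau\sqrt\Psi/(40k)$ per step while $\rho_J/2\le\Psi\le4$. So $\Psi$ drops below $\rho_J/2$ by time $160k$, and it stays below $\rho_J$ afterwards. In particular, $p,q\le\rho_J$ from time $160k$ on.

**Step 3: the total error becomes bounded.** From that time, (8) with $b=\theta$ and (N2) give
$$X'\le X-\tau\lambda_J\min(A_-,A_+)+O(\tau\delta)=X-\tau\lambda_J(X-E)+O(\tau\delta).$$
By (9), $E=O(1)$ until time $170k$. Since $X\le N$ and $\lambda_J>1/4$, at that time $X=O(1)$, and hence $Y=O(1)$. Thus $\min(X_b,Y_b)=O(1)$ for every $b$.

**Step 4: every cut is cleared.** Fix $b$ and put $Z=\min(X_b,Y_b)$. Each $f_j$ is nondecreasing and subadditive on $[0,\infty)$. So (8) and (N2) give
$$Z'\le Z-\tau\max_jf_j(Z)+O(\tau\delta).$$
It takes time $O(k)$ for $Z$ to fall from $O(1)$ to $\rho_0$. Falling from $\rho_{j-1}$ to $\rho_j$ takes time $O(\rho_{j-1}/\mu_j)=O(k4^{-j})$, and these times sum to $O(k)$. Between $\rho_J$ and $N^{-7}$, $Z$ decays exponentially at rate at least $1/5$, which takes a further time $O(k)$. It never rises faster than $O(\delta)$ per unit time. The proposition follows. ∎

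## 5. Cleaning devices

We return to random comparators. In this section the configuration is confined to an interval $I$. The devices are run together with other edges, which are arbitrary unless a restriction is stated.

### 5.1 Lanes

Partition $I$ into consecutive *cells* $V_1,\dots,V_K$, and choose sets $P_x\subseteq V_x$ of size $2M$. The *lane* on these sets has:

- *boarding edges* of rate $1/M$, from each position of $V_x$ to each position of $P_{x+1}$;
- *long edges* of rate $L/(M(y-x))$, from each position of $P_x$ to each position of $P_y$, for $x<y$.

The harmonic rates are as in [Kl, OT].

**Lemma 7.** *Suppose the other edges give each lane position out-degree at most $L-1$, and $V_1\cup\dots\cup V_y$ contains at most $M$ ones. For every integer $r\ge1$, the probability that at least $r$ ones lie left of $V_y$ at time $t$ is at most $(2MKe^{-t/2})^r$.*

*Proof.* Each $P_x$ with $x\le y$ always contains at least $M$ zeros. Label the ones initially left of $V_y$. A labelled one in cell $x$ has distance $d=(y-x)_+$. Give it potential $d$ if it lies in $P_x$, and $2d$ otherwise.

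Let $d>0$. Off the lane, no move increases its potential, and boarding at least halves the potential at rate at least 1. On the lane, the long edges give drift at most $-\sum_{i=1}^d(L/i)\,i=-Ld$. Boarding edges do not increase the potential, and the other edges contribute at most $(L-1)d$. In both cases the drift is at most $-\frac12$ times the potential.

A swap moves only one labelled one. So the product of the potentials of any $r$ of them has expectation at most $(2Ke^{-t/2})^r$. Take a union bound over the at most $M^r$ choices. ∎

### 5.2 Hubs

Mark some positions of $I$ as *hubs*. The maximal hub-free intervals are *blocks*. The *hub graph of capacity* $\kappa\ge1$ joins consecutive hubs at rate $\kappa$. It also joins every other position, at rate 1, to the nearest hub on each side, where one exists.

A *hub cut* is a cut adjacent to a hub. Let $\Phi$ be the sum of the defects of the hub cuts. These cuts divide $I$ into blocks and single hubs. Consider the part containing the boundary between the zeros and the ones of the sorted configuration. Flipping the ones to its left and the zeros to its right changes at most $\Phi$ bits. The result is sorted or confined to a block.

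**Lemma 8.** *Suppose that initially at most $K$ hub cuts have positive defect, and $\Phi_0\le K^2\kappa$. Then for every integer $r\ge1$,*
$$\Pr[\Phi_t\ge r]\le\big(\Phi_0e^{-t/K^2}\big)^r,\qquad\Pr[\Phi_t>0]\le(e\Phi_0)^{K^2}e^{-t/2}.$$

*Proof.* No swap increases $\Phi$, and every swap on a hub edge decreases it. If the values at the hubs are not sorted, such swaps occur at rate at least $\kappa$.

Otherwise, take a hub cut $b$ of largest defect. If its hub holds 0, every one left of $b$ is joined to a hub on its right that holds 0. If its hub holds 1, the dual statement applies. Either way, such swaps occur at rate at least $\Delta(b)$.

So while $\Phi>0$, it decreases at rate at least $\max(1,\Phi/K^2)$. Comparison with $\Phi_0$ individuals dying independently at rate $K^{-2}$ gives the first bound.

The time to reach zero is dominated by a sum $S$ of independent exponentials with rates $r_i=\max(1,i/K^2)$, for $1\le i\le\Phi_0$. We have $\mathbb Ee^{S/2}\le\exp(\sum_i1/r_i)\le(e\Phi_0)^{K^2}$, which gives the second bound. ∎

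**Corollary 9.** *On any interval $I$ of length at most $L^{300}$ there is a graph $\mathcal S(I)$ of total rate $O(|I|)$, in which odd positions have degree $O(1)$, with the following property. In the presence of any other edges, it sorts a configuration confined to $I$ in time $O(L)$, with probability at least $1-n^{-5}$.*

*Proof.* Let $\sigma$ be the power of two in $[L^{1/4},2L^{1/4})$. For $0\le i<1200$, include the hub graph of capacity $\sigma^i$ whose hubs are the multiples of $\sigma^i$ in $I$.

Suppose the configuration is confined to an interval of length at most $\sigma^{i+1}$. Lemma 8 applies to the $i$th graph with $K=2\sigma$, and $(e\Phi_0)^{K^2}=e^{O(\sqrt L\log L)}$. After time $20L$, except with probability $n^{-6}$, the configuration is sorted or confined to an interval of length less than $\sigma^i$. Apply this for $i=1199,\dots,0$. ∎

### 5.3 Cleaners

Suppose each cell contains at most three hubs, and two disjoint sets $P_x,P_x^*$ of $2M$ non-hub positions. The *cleaner of size $M$* is the sum of the lane on the sets $P_x$, the dual lane on the sets $P_x^*$, and the hub graph of capacity $M$. Positions that are neither hubs nor lane positions have degree at most 6 in it.

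**Lemma 10.** *Suppose the edges outside the cleaner give each of its lane positions degree at most $L-2$. Suppose all hub cuts and all cuts between cells have defect at most $M$. Let $1\le r\le M$ be an integer. With probability at least*
$$1-3\big(14|I|e^{-t/324}\big)^r,$$
*the configuration at time $2t$ is within Hamming distance $3(r-1)$ of one that is sorted or confined to a block.*

*Proof.* Choose a cell $V_y$ containing the sorted boundary. There are at most $M$ ones to its left and at most $M$ zeros to its right. Apply Lemma 7 and its dual. Except with probability $2(|I|e^{-t/2})^r$, at time $t$ there are fewer than $r$ ones left of $V_{y-1}$ and fewer than $r$ zeros right of $V_{y+1}$.

Flip these bits. Now at most 18 hub cuts have positive defect, and $\Phi\le18(M+2r)\le54M\le14|I|$. Apply the first bound of Lemma 8 with $K=18$. ∎

## 6. Splitting an interval

Call an interval $I\subseteq[n]$ *long* if its length $m$ is at least $L^{300}$. Let $N=2^k$ be the largest power of two with $N^{100}\le m$. Then $N\ge L^3/2$ and $k=\Theta(\log m)$.

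Divide $I$ into $N$ *stores* of a common length $s$, alternating with $N+1$ *zones* whose lengths lie in $[N^{37},2N^{37}]$. Thus $N^{99}/2\le s\le m/N$.

The exchangers of Section 4 have at most $N^{12}$ bags altogether. Represent each bag by an interval of $B=N^{24}$ positions in the interior of a zone, respecting the vertex orders from Proposition 3. For each network edge $v\to w$ of weight $c$, join every position of $v$ to every position of $w$ at rate
$$\frac{cs}{|v|\,|w|}.$$
Call this graph $\mathcal X$. It has total rate $O(m)$, and store positions have degree $O(1)$ in it.

Let $y_v$ be the current fraction of ones in $v$. Swaps along the network edge $e=(v,w)$ occur at rate exactly $sF_e(y)$, where $F_e(y)=c\,y_v(1-y_w)$ is its flux.

Add a cleaner of size $M=\lceil sN^{-5}\rceil$. Each cell is a store together with the following zone, and the first cell also contains the first zone. The hubs are the zone positions adjacent to stores. The lane sets lie in the stores and will be chosen in Section 7.

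Let $\mathcal T(I)$ be the sum of $\mathcal X$ and this cleaner. It has total rate $O(m)$, and **none of its edges has both ends in one store.**

**Proposition 11.** *Run $\mathcal T(I)$ together with a graph $\mathcal E$ on $I$ such that:*

- **(E1)** *the zone positions have total $\mathcal E$-degree at most $N^{80}$;*
- **(E2)** *for each store, the $\mathcal E$-edges with exactly one end in it have total rate at most $s/(4k^3)$;*
- **(E3)** *each lane position of $\mathcal T(I)$ has $\mathcal E$-degree at most $L/2$.*

*Start from any configuration confined to $I$. After time $O(\log m)$, with probability at least $1-n^{-5}$, it is within Hamming distance $3L$ of a configuration that is sorted, or confined to a store, or confined to a zone.*

*Proof.* Divide the first $C_1k$ units of time into periods of length $\tau$. In Steps 1 and 2 we discard polynomially many events in $N$, each of probability at most $e^{-N}$. Their total probability is less than $n^{-6}$.

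**Step 1: the random fluxes follow the steady fluxes.** Consider one period. Let $u$ be its initial store densities, and fix a steady state $z$ of the exchangers for $u$. We show that the net number of ones entering store $x$ through $\mathcal X$ during the period is
$$s\tau\Big(\sum_jG_x^j+O(\varepsilon)\Big).\tag{13}$$
The argument is a version of $L^1$ contraction for monotone conservative schemes (compare [CM]). It requires neither uniqueness of $z$ nor convergence to it.

Put $\zeta_v=y_v-z_v$. The edges that can change a density have total rate $O(Ns)$. So we may assume that they ring $O(Ns\tau)$ times. Then $|\zeta_x|=O(N\tau)$ for every store $x$ throughout the period.

Let $\chi(a)=\sqrt{a^2+\tau^2}$. It satisfies
$$|\chi'|\le1,\qquad|\chi''|\le1/\tau,\qquad a\chi'(a)\ge|a|-\tau.$$
Define
$$H=B\sum_{\text{bags }v}\chi(\zeta_v),$$
so that $0\le H\le2N^{36}$. Put $\sigma_v=\chi'(\zeta_v)$ for bags and $\sigma_v=0$ for stores.

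A swap along $v\to w$ changes $H$ by $\sigma_w-\sigma_v+O(\tau)$, since $1/(B\tau)=\tau$. Because $z$ is steady, $\sum_{e=(v,w)}F_e(z)(\sigma_w-\sigma_v)=0$. Hence the drift of $H$ is
$$s\sum_{e=(v,w)}\big(F_e(y)-F_e(z)\big)(\sigma_w-\sigma_v)+O(Ns\tau)+O(N^{80}).$$
The last term accounts for the edges outside $\mathcal X$, using (E1).

For an edge of weight $c$,
$$F_e(y)-F_e(z)=c\big[(1-y_w)\zeta_v-z_v\zeta_w\big].$$
If both ends are bags, then $\zeta_v(\sigma_w-\sigma_v)\le\tau$ and $\zeta_w(\sigma_v-\sigma_w)\le\tau$. So its summand is at most $2c\tau$. If one end is a store $x$, its summand is at most
$$-|F_e(y)-F_e(z)|+c(2|\zeta_x|+\tau).$$
The total weight is $O(N)$, and $N^2\tau=\varepsilon$. The drift of $H$ is therefore at most
$$-s\sum_{e\text{ at a store}}|F_e(y)-F_e(z)|+O(s\varepsilon).$$

By (1), the compensated martingale of $H$ has absolute value at most $s\tau\varepsilon$ at the end of the period, except with probability $2\exp(-\Omega(s\tau\varepsilon^2/N))\le e^{-N}$. Also $2N^{36}\le s\tau\varepsilon$. Integrating the drift bound gives
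$$\int_0^\tau\sum_{e\text{ at a store}}|F_e(y)-F_e(z)|\,dt=O(\tau\varepsilon).$$
Applying (1) to the net number of ones entering each store through $\mathcal X$ now proves (13).

**Step 2: the noise conditions hold.** Let $u^i$ be the store densities after $i$ periods, and define $\xi^i$ by the recursion in Proposition 6. By (13), $s\tau\xi_x^i$ is the net number of ones entering store $x$ through edges outside $\mathcal X$, up to an error $O(s\tau\varepsilon)$. In particular, $|\xi_x^i|=O(N)$.

By (E2), we may assume that $\mathcal E$ contributes at most $s\tau\beta/2$ in absolute value, for each store and period.

The cleaner rings often but swaps rarely. To see this, let $P$ consist of the sets $P_x$ and the hubs immediately after stores. Then $|P|=O(MN)$. The total out-degree of $P$ in $\mathcal T(I)+\mathcal E$ is $O(MNLk)$, by (E1) and (E3).

At any position, arrivals and departures of ones alternate. So the number of swaps involving $P$ is at most $|P|$ plus twice the number of rings of its outgoing edges. We may assume that over time $C_1k$ this is $O(MNLk^2)=o(s)$. The dual bound holds for the sets $P_x^*$ and the hubs immediately before stores. Every cleaner edge meets one of these sets, so the cleaner makes $o(s)$ swaps in total. This proves (N1).

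For (N2), consider the prefix of $I$ ending with store $b$. Swaps outside $\mathcal X$ cannot increase its number of ones. In one period, they remove a net total of at most $O(N^{38})$ ones from the zone positions outside bags, since $\mathcal X$ does not touch these positions. By (E1), we may assume that they remove $O(N^{80}\tau)$ ones from bags. Both amounts are $O(s\tau\varepsilon)$. Thus $\sum_{x\le b}\xi_x^i\le O(N\varepsilon)\le\delta$. The other inequality is dual.

**Step 3: cleaning.** By Proposition 6, at time $C_1k$ every cut that is not strictly inside a store has defect at most
$$sN^{-6}+O(N^{38})\le M.$$
Apply Lemma 10 with $r=L$, choosing $t=O(\log m)$ so that $14me^{-t/324}\le2^{-6}$. It fails with probability at most $3n^{-6}$. Every block is a store or lies in a zone, so the proposition follows. ∎

## 7. Proof of Theorem 2

### 7.1 The graph

Starting from $[n]$, divide every long interval into stores and zones as in Section 6, and recurse into its stores. Use the same division for intervals of the same length. Stores that are not long are *leaves*. The maximal intervals that meet no leaf are *runs*.

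Let $n=m_0>m_1>\cdots$ be the lengths of the long intervals at successive depths. Since $m_{i+1}\le m_i^{0.995}$, there are $O(\log L)$ depths. Put
$$\gamma_i=\sqrt{\frac{\log_2m_i}{L}}.$$
These numbers decrease geometrically, so
$$\sum_i\gamma_i=O(1),\qquad\sum_i\frac{\log_2m_i}{\gamma_i}=L\sum_i\gamma_i=O(L).\tag{14}$$

Our graph is the sum of three parts.

1. **Splitters.** Include $\gamma_i\mathcal T(I)$ for every long interval $I$ at depth $i$.
2. **Finishing graphs.** Include $\mathcal S(I)$ for every leaf $I$. Include the complete graph, with rate 1 per pair, on every run.
3. **A global cleaner of size $L^2$.** Cut each leaf into pieces with lengths in $[L^{10},2L^{10}]$. The hubs are the first and last positions of the pieces. A cell is a piece together with the run immediately following it, if there is one. The first cell also contains the first run.

It remains to choose the lane sets. Call a position *ordinary* if it is odd, lies in a leaf, and is not a hub of the global cleaner. At least a third of every piece, and of every store, is ordinary.

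Choose all lane sets to be pairwise disjoint sets of ordinary positions. Choose those of the global cleaner first, and then those of the splitters from the greatest depth upwards. This is possible because the earlier choices use only an $o(1)$ fraction of each store. By (14), every lane position has degree $O(1)$ outside the cleaner it belongs to.

### 7.2 The total rate

By (14), the splitters have total rate $O(n)$. So do the graphs on the leaves.

A run consists of a zone of some long interval, extended on each side by at most one zone from each greater depth. If that interval has parameter $N$, the run has length $O(N^{37})$. The complete graphs attributed in this way to an interval at depth $i$ have total rate $O(N^{75})=O(\gamma_im_i)$. Their sum is $O(n)$.

In the global cleaner, the long edges at each cell have total rate $O(L^4)$, and there are at most $n/L^{10}$ cells. Its other edges have total rate $O(n)$.

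The whole graph therefore has total rate $O(n)$.

### 7.3 The hypotheses of Proposition 11

Suppose the configuration is confined to a long interval $I$ at depth $i$, with parameters $N,k,s$. Only edges with both ends in $I$ matter, and the splitters of its ancestors have no such edges.

Divide all rates by $\gamma_i$, which multiplies them by at most $\sqrt L$. The graph on $I$ becomes $\mathcal T(I)+\mathcal E$. Here $\mathcal E$ comes from the deeper splitters, the finishing graphs and the global cleaner. Every run and every global cell meets $I$ in $O(N^{37})$ positions.

- There are $O(N^{38})$ positions in the zones of $I$, each of $\mathcal E$-degree $O(N^{37}\sqrt L)$. This gives (E1).
- Deeper splitters and leaf graphs have no edges leaving a store of $I$. The global long edges at a store have total rate $O(sL^{-6}\sqrt L)$. The remaining $\mathcal E$-edges with exactly one end in it have total rate $O(N^{74}\sqrt L)$. Since $k\le L$, this gives (E2).
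- The lane positions of $\mathcal T(I)$ have $\mathcal E$-degree $O(\sqrt L)$. This gives (E3).

So Proposition 11 applies. In the original time scale it takes time $O(\log m_i/\gamma_i)$.

### 7.4 Sorting

First note that a configuration confined to a leaf or a run is sorted in time $O(L)$, with probability at least $1-n^{-5}$. For a leaf this is Corollary 9. For a run, the defect $\Delta$ at the sorted boundary decreases at rate at least $\Delta^2\ge\Delta$, so its expectation at time $t$ is at most $ne^{-t}$.

Now start from any configuration and apply Proposition 11 to $[n]$. Flip at most $3L$ bits to obtain the configuration it provides. If this is confined to a long store, apply the proposition there, and continue in the same way. Eventually the modified copy is sorted, or is confined to a leaf or a run, in which case the finishing graphs sort it. By (14), all of this takes time $O(L)$.

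We have flipped $O(L\log L)\le L^2$ bits. By contraction, the true configuration is now within Hamming distance $L^2$ of a sorted one. All its defects are therefore at most $L^2$.

Apply Lemma 10 to the global cleaner, with $r=1$ and $t=O(L)$. With probability at least $1-n^{-5}$, the true configuration becomes sorted or confined to a block, with no bits flipped. Each such block lies in a leaf or is a run. The finishing graphs then sort it in a further time $O(L)$.

The total time is $O(L)$, and the total failure probability is $O(n^{-5}\log L)\le n^{-4}$. This proves Theorem 2, and with it Theorem 1. ∎

## 8. Scope and open questions

As in [OT] and [BDL], the guarantee holds for each fixed input. We do not claim that one sampled sequence sorts all inputs simultaneously. The constants are very large, so the construction determines the optimal order of growth but is not a practical algorithm.

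By [BDL], an optimal distribution must depend on the locations of a pair and not only on its distance. Ours does so strongly: some positions are compared polynomially more often than others. It remains open whether $O(n\log n)$ comparisons suffice when each position takes part in only an $O(1/n)$ fraction of them.
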